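\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Convergence and non-convergence of the 2D Euler-$\alpha$ to Euler equations in the Dirichlet case: when the boundary layer matters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit $\alpha\to0$ of the Euler-$\alpha$ system with no-slip conditions in a smooth, bounded, simply connected planar domain, for initial data which converge in the energy norm. Lopes Filho, Nussenzveig Lopes, Titi and Zang proved convergence to the Euler solution under the additional assumption that the data are $O(\alpha^{-3})$ in $H^3$. We prove convergence when the data are $o(\alpha^{-5})$ in $H^3$ or, more generally, when the potential vorticity is $o(\alpha^{-2})$ in $L^1$. Our estimate gives the optimal rate $\alpha^{1/2}$ for well-prepared data. Our main result is that an additional assumption cannot be avoided. Convergence holds for all data converging in the energy norm if and only if the Euler solution vanishes on the boundary. Otherwise there are smooth solutions which lose a fixed amount of kinetic energy in the limit.
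\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a smooth, bounded and simply connected planar domain, with outer unit normal $\hat n$, and $T>0$ is fixed. The Euler-$\alpha$ system with the no-slip condition reads
\begin{equation}\label{Ea}
\left\{\begin{array}{ll}
\p_tv^\alpha+u^\alpha\cdot\nabla v^\alpha+\sum_{j}v_j^\alpha\nabla u_j^\alpha=-\nabla p^\alpha,\quad \dv u^\alpha=0&\text{in }\Omega\times(0,T),\\[1mm]
u^\alpha=0&\text{on }\p\Omega\times[0,T],\\[1mm]
u^\alpha(\cdot,0)=u_0^\alpha&\text{in }\Omega,
\end{array}\right.
\end{equation}
with $v^\alpha=u^\alpha-\alpha^2\Delta u^\alpha$. Each divergence-free $u_0^\alpha\in H^3\cap H^1_0$ gives rise to a unique solution in $C([0,T];H^3)$. Its potential vorticity $q^\alpha=\curl v^\alpha$ is transported by $u^\alpha$, and its energy $\|u^\alpha\|_{L^2}^2+\alpha^2\|\nabla u^\alpha\|_{L^2}^2$ is conserved; see \cite{LNTZ}.

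Let $u_0\in H^3(\Omega)$ be divergence free and tangent to $\p\Omega$. We denote by $\bar u\in C([0,T];H^3)\cap C^1([0,T];H^2)$ the solution, provided by \cite{KL}, of the Euler equations
\begin{equation}\label{E}
\p_t\bar u+\bar u\cdot\nabla\bar u=-\nabla\bar p,\qquad \dv\bar u=0,\qquad \bar u\cdot\hat n|_{\p\Omega}=0,\qquad \bar u(\cdot,0)=u_0 .
\end{equation}
We compare the two flows by means of
\[
E^\alpha(t)=\|u^\alpha(t)-\bar u(t)\|_{L^2}^2+\alpha^2\|\nabla u^\alpha(t)\|_{L^2}^2 .
\]
Lopes Filho, Nussenzveig Lopes, Titi and Zang \cite{LNTZ} proved that $\sup_{[0,T]}E^\alpha\to0$ as $\alpha\to0$, provided that
\begin{equation}\label{H1}
E^\alpha(0)\to0
\end{equation}
and
\begin{equation}\label{H2}
\|u_0^\alpha\|_{H^3}=O(\alpha^{-3}).
\end{equation}
They described this as an indifference of the limit to the boundary layer, and suggested that their hypotheses might be technical. Condition \eqref{H1} is contained in the conclusion. The question is therefore whether \eqref{H1} alone suffices.

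We show that it does not, although \eqref{H2} can be weakened considerably. In Theorem \ref{conv} we prove that, for $1\le p\le\infty$,
\begin{equation}\label{est}
\sup_{t\in[0,T]}E^\alpha(t)\le K\Big(E^\alpha(0)+\alpha+\big(\alpha^{4-2/p}\|q_0^\alpha\|_{L^p}\big)^{\frac p{3p-1}}\Big).
\end{equation}
Thus \eqref{H2} may be replaced by $\|u^\alpha_0\|_{H^3}=o(\alpha^{-5})$, or just by $\|q_0^\alpha\|_{L^1}=o(\alpha^{-2})$. In Theorem \ref{fail} we prove that, whenever $\bar u$ slips somewhere on $\p\Omega$, there are smooth data satisfying \eqref{H1} for which $u^\alpha$ does not converge to $\bar u$, even weakly. Together the two theorems give our main result, Corollary \ref{dich}:
\begin{quote}
\emph{Condition \eqref{H1} implies $\sup_{[0,T]}E^\alpha\to0$ for every family of data if and only if $\bar u=0$ on $\p\Omega\times[0,T]$.}
\end{quote}

The counterexample rests on a vortex dipole which is much smaller than $\alpha$. Such a dipole moves very fast and is almost invisible in $L^2$, yet it can store energy. It can be steered by weak vortices which it carries and releases along its way. By running back and forth between the wall and the interior it exerts a drag on the fluid, and it absorbs the energy that the fluid loses. The gain in energy allows it to reach farther from the wall, and the process sustains itself from an arbitrarily small initial energy.

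The closest work after \cite{LNTZ} is that of Busuioc and Iftimie \cite{BI}. They assume that $q_0^\alpha$ is bounded in $L^p$, $p>1$, and obtain convergence by compactness. They allow multiply connected domains and Euler solutions with only $L^p$ vorticity, which we do not. Vortex sheet data in the half-plane are treated in \cite{BILN}. Rates without boundaries are proved in \cite{LT,ACS}, and the preprint \cite{Z} states an $O(\alpha^{1/2})$ bound in three dimensions for data which converge in a high Sobolev norm. We know of no earlier example of non-convergence under \eqref{H1}.

Several ideas below come from elsewhere. The proof of \eqref{est} is a relative energy argument with a cut-off at the boundary, as in \cite{Kato,LNTZ}. Point vortices for Euler-$\alpha$ were studied by Oliver and Shkoller \cite{OS}. The requirement that a stress be dominated by an energy defect is modeled on the subsolutions of De Lellis and Sz\'ekelyhidi \cite{DS}. Bardos, Sz\'ekelyhidi and Wiedemann \cite{BSW} used subsolutions to show that slip at a boundary can destroy weak-strong uniqueness for Euler. Bru\`e, Colombo and Kumar \cite{BCK} used moving dipoles to cancel a Reynolds stress, and convex integration was carried out for Euler-$\alpha$ in \cite{BN}. These constructions produce rough weak solutions. We need exact smooth ones, and obtain them by a shooting argument in the manner of Wa\.zewski \cite{W}.

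Section 2 collects notation and three lemmas. In section 3 we show, for fixed $\alpha$, that a large class of forced flows can be approximated by unforced ones. Section 4 contains the results on the limit $\alpha\to0$. In section 5 we show that the rate is optimal and indicate what remains open.

\section{Notations and preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_m$ for the $H^m$ norm. We set $x^\perp=(-x_2,x_1)$ and $\rho(x)=\operatorname{dist}(x,\p\Omega)$. The space $V$ of divergence-free fields in $H_0^1$ carries the norm
\[
\|u\|_V^2=\|u\|^2+\alpha^2\|\nabla u\|^2 .
\]
Constants $K$ are independent of $\alpha$, while positive constants $C,c$ may depend on it. We use the functions
\[
\ell(r)=\log(2+1/r),\qquad m(r)=r\,\ell(r).
\]

Each $u\in V$ equals $\nabla^\perp\psi$ for a unique $\psi\in H^2_0$. Its potential vorticity is $q=\Delta\psi-\alpha^2\Delta^2\psi$, and
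\begin{equation}\label{dual}
(u,\nabla^\perp\varphi)_V=-\langle q,\varphi\rangle\qquad\text{for }\varphi\in H_0^2 .
\end{equation}
Let $G$ be the Green function of $\Delta-\alpha^2\Delta^2$ on $H_0^2$, and let $\cK(x,y)=\nabla_x^\perp G(x,y)$. Then $u=\int\cK(\cdot,y)\,dq(y)$.

The function $G$ is symmetric. By Krasovski\u\i's estimates for Green functions of elliptic boundary value problems \cite{Kr} (see also \cite{DaS}), its second derivatives in $(x,y)$ are bounded by $C\ell(|x-y|)$ on $\Omega\times\Omega$. Hence $G\in C^1(\overline\Omega\times\overline\Omega)$ and
\begin{equation}\label{LL}
|\cK(x,y)-\cK(\tilde x,\tilde y)|\le C\,m(|x-\tilde x|+|y-\tilde y|).
\end{equation}
The fundamental solution is $\frac1{2\pi}(\log r+\mathsf K_0(r/\alpha))$, where $\mathsf K_0$ is the modified Bessel function. It differs from $G$ by a function which is smooth as long as one of the two variables stays in a compact subset of $\Omega$. On such sets, expanding $\mathsf K_0$ gives
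\begin{equation}\label{exp}
\cK(x,y)=\kappa\,(x-y)^\perp\log\frac1{|x-y|}+\cK_0(x,y),\qquad \kappa=\frac1{4\pi\alpha^2}.
\end{equation}
Here $\cK_0$ is the sum of a smooth function and a $C^{2,1/2}$ function of $x-y$. Consequently, on such sets, if $|x-\tilde x|,|y-\tilde y|\le X$ and $r=\min(|x-y|,|\tilde x-\tilde y|)$, then
\begin{equation}\label{DK}
|\nabla\cK(x,y)|\le C\ell(r),\qquad|\nabla\cK(x,y)-\nabla\cK(\tilde x,\tilde y)|\le C\log(1+X/r).
\end{equation}

\begin{Lemma}\label{comm}
Let $b\in H^3$ be divergence free and tangent to $\p\Omega$. Let $\psi\in H^4\cap H^2_0$, with velocity $u$ and potential vorticity $q$. Then
\[
\Big|\int_\Omega q\,b\cdot\nabla\psi\,dx-(u,u\cdot\nabla b)\Big|\le K\alpha^2\|b\|_3\|\nabla u\|^2 .
\]
\end{Lemma}

\begin{proof}
Since $b$ is tangent and $\nabla\psi=0$ on $\p\Omega$, the function $g=b\cdot\nabla\psi$ lies in $H_0^2$. Put $\omega=\Delta\psi$. Integration by parts and $\dv b=0$ give
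\[
(\omega,g)=-(\nabla\psi,\nabla\psi\cdot\nabla b)=(u,u\cdot\nabla b)
\]
and
\[
(\Delta\omega,g)=\Big(\omega,\ b\cdot\nabla\omega+2\sum_{i,j}\p_ib_j\,\p_i\p_j\psi+\Delta b\cdot\nabla\psi\Big).
\]
Here $(\omega,b\cdot\nabla\omega)=0$. The other two terms are bounded by $K\|\nabla u\|^2(\|\nabla b\|_{L^\infty}+\|\Delta b\|_{L^4})$.
\end{proof}

A \emph{point vortex solution} is a field $u=\sum_a\Gamma_a\cK(\cdot,X_a(t))$, with finitely many terms, such that
\begin{equation}\label{PV}
\dot X_a=\sum_{a'}\Gamma_{a'}\cK(X_a,X_{a'}).
\end{equation}
The term $a'=a$ is included, and vortices may coincide. Note that $\cK(x,y)=0$ for $x\in\p\Omega$. By \eqref{LL} and Osgood's lemma, \eqref{PV} has a unique global solution in $\Omega$, which depends continuously on the data, and coinciding vortices stay together. The energy $\|u\|_V^2=-\sum\Gamma_a\Gamma_{a'}G(X_a,X_{a'})$ is finite and conserved. By \eqref{dual}, the fields $\cK(\cdot,y)$, $y\in\Omega$, span a dense subspace of $V$.

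\begin{Lemma}\label{smooth}
Fix $\alpha$. Every point vortex solution is a limit in $C([0,T];V)$ of solutions of \eqref{Ea} with data in $C^\infty(\overline\Omega)\cap V$.
\end{Lemma}

\begin{proof}
Mollify each initial vortex at scale $r$. Let $u^r$ be the corresponding solution of \eqref{Ea}, with potential vorticity $q^r$ and flow $\Phi^r$. Let $d(t)$ be the supremum of $|\Phi^r(t,x)-X_a(t)|$ over all $a$ and all $|x-X_a(0)|\le r$. Since $q^r$ is transported, \eqref{LL} gives $d(t)\le r+C\int_0^tm(d)$, with $C$ independent of $r$. Thus $d\to0$ uniformly as $r\to0$. As $G$ is uniformly continuous,
\[
\|u^r-u\|_V^2=-\iint G\,d(q^r-q)\,d(q^r-q)\to0
\]
uniformly in time.
\end{proof}

A \emph{loop} is a smooth closed immersed curve $\Lambda\subset\Omega$, with unit tangent $\tau$ and signed curvature $k$. It defines an element of $V'$ by
\[
f_\Lambda(\phi)=-\frac1{|\Lambda|}\int_\Lambda k\,\tau^\perp\cdot\phi .
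\]
For smooth $\phi$, this is the mean value over $\Lambda$ of $\tau\cdot(\tau\cdot\nabla)\phi$.

\begin{Lemma}\label{loops}
There is a constant $K_0$, depending only on $\Omega$, with the following property. Let $I\subset\Omega$ be an oriented closed segment, and let $F\in L^2$ satisfy $K_0\int_\Omega\rho|F|\,dx\le1$. Then $(F,\cdot)$ is a limit in $V'$ of functionals $f_\Lambda$, with loops $\Lambda$ that contain $I$.
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be the closure of the set of these functionals. Any two loops can be joined to $I$ by fixed arcs and then traversed many times, in any proportion. Hence $\mathcal C$ is convex and contains $f_\Lambda$ for every loop $\Lambda$.

Suppose that $(F,\cdot)\notin\mathcal C$. By the Hahn--Banach theorem there is $\phi\in V$ with $(F,\phi)>A:=\sup_\Lambda f_\Lambda(\phi)$. Averaging over translates of $\Lambda$, we see that the mollifications $\phi_r$ of $\phi$ satisfy $f_\Lambda(\phi_r)\le A$ for all loops in $\{\rho>r\}$. Take very small loops, almost all of whose length is parallel to a given unit vector $\tau$, and then let $r\to0$. This gives $\tau\cdot(\tau\cdot\nabla)\phi\le A$ almost everywhere. Since $\dv\phi=0$, replacing $\tau$ by $\tau^\perp$ gives $|\tau\cdot(\tau\cdot\nabla)\phi|\le A$.

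Extend $\phi$ by zero. Then $\phi\cdot\tau$ is $A$-Lipschitz along lines parallel to $\tau$. Within distance $2\rho(x)$ of any $x\in\Omega$ there is a disc outside $\Omega$ with radius comparable to $\rho(x)$. So $|\phi(x)\cdot\tau|\le2A\rho(x)$ for all $\tau$ in an arc of fixed length, and hence $|\phi|\le K_0A\rho$. This gives $(F,\phi)\le A$, a contradiction.
\end{proof}

\section{Approximation of forced flows for fixed $\alpha$}

Let $U\in C([0,T];V\cap H^4)$ be piecewise $C^1$ in time with values in $H^4$. Suppose that $U$ solves \eqref{Ea} with a force $F$, piecewise continuous with values in $L^2$, added to the right-hand side. Given $\cH_0>0$, set
\[
\cH(t)=\cH_0+\tfrac12\|U(0)\|_V^2-\tfrac12\|U(t)\|_V^2 .
\]
This is the energy which will be stored in the dipole.

\begin{Theorem}\label{flex}
Fix $\alpha>0$. Assume that, for all $t\in[0,T]$,
\begin{equation}\label{budget}
\cH(t)>0\qquad\text{and}\qquad K_0\int_\Omega\rho\,|F(t)|\,dx\le\cH(t).
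\end{equation}
Then for every $\lambda>0$ there is a solution $u$ of the unforced system \eqref{Ea}, with data in $C^\infty(\overline\Omega)\cap V$, such that
\[
\sup_{t\in[0,T]}\|u(t)-U(t)\|\le\lambda,\qquad\|u(0)-U(0)\|_V^2\le2\cH_0+\lambda .
\]
\end{Theorem}

We first construct a point vortex motion in which the weak vortices are detached from the dipole by tiny artificial jumps (Steps 1--4). We then choose their initial positions so that they leave by themselves at the right times (Step 5).

\begin{proof}
We write $C_*$ for constants depending only on $\Omega,T,\alpha,U,F,\cH_0$. By Lemma \ref{smooth}, it suffices to find, for small $\lambda$, a point vortex solution which satisfies the conclusion with $C_*\lambda$ in place of $\lambda$.

Fix a segment $I\subset\Omega$ with midpoint $z^0$. By Lemma \ref{loops} there is a piecewise constant family of loops $\Lambda(t)$, all containing $I$, with
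\begin{equation}\label{Lam}
\Big\|f_{\Lambda(t)}-\frac{F(t)}{2\cH(t)}\Big\|_{V'}\le\lambda .
\end{equation}
Choose also $N_0\ge1$ and $w_0=\sum_{i=1-N_0}^0\gamma_i\cK(\cdot,x_i^0)$, with $x_i^0\ne z^0$, such that $\|w_0-U(0)\|_V\le\lambda$.

From now on $C,c$ may depend on these choices, but not on a new parameter $\e\to0$. Set
\[
L=\e^{-2},\qquad R=e^{-L/2},\qquad\eta=e^{-L/3},\qquad h_0=\e^{1/10},
\]
where $\e$ is such that $N+1=T/(\e h_0)$ is an integer. Thus $N\le C\e^{-11/10}=o(L)$. We use the fast time $s=t/\e$, with a prime for $d/ds$ and a dot for $d/dt$. The $j$-th \emph{stage}, $0\le j\le N$, is the interval $s_j\le s<s_{j+1}$, where $s_j=jh_0$. During this stage we write $h=s-s_j$.

\medskip\noindent\emph{Step 1: equations of motion.}
Given numbers $\sigma_0,\dots,\sigma_N$, put $\gamma_j=\e(\sigma_{j-1}-\sigma_j)$ for $1\le j\le N$. Consider the potential vorticity
\[
q=\e(e^L+\sigma_N)\,\delta_z-\e e^L\,\delta_{z-e^{-L}P^\perp}+\sum_{i=1-N_0}^N\gamma_i\,\delta_{x_i},
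\]
with velocity $u$. Write $\hat P=P/|P|$, $D=\frac\kappa2|P|^2$ and $r_i=|z-x_i|$. Initially $z=z^0$, $\hat P$ is the direction of $I$, $D=\cH_0$, and $x_i=x_i^0$ for $i\le0$.

During stage $j$ we call $x_i$ \emph{carried} if $i>j$ and \emph{free} if $i\le j$. The free vortex $x_j$ is \emph{new} if $j\ge1$, and all other free vortices are \emph{old}. Let $w=\sum_{i\le j}\gamma_i\cK(\cdot,x_i)$. The first two vortices in $q$, together with the carried ones, form the \emph{cluster}. Its total strength is $\e\sigma_j$.

A \emph{motion} is a solution of \eqref{PV}, except that each $x_j$, $j\ge1$, may jump at most twice, by at most $2R$, at times $s\le s_j$. We require that
\begin{equation}\label{birth}
x_j=z-R\hat P+b\hat P^\perp\quad\text{at }s=s_j,\qquad\text{with }|b|\le R .
\end{equation}
A motion is \emph{regular} on a time interval if the following hold there.
\begin{itemize}
\item[(a)] $z$ lies in a fixed compact neighborhood in $\Omega$ of the loops, and $\frac14\min\cH\le D\le4\max\cH$.
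\item[(b)] $|\sigma_j|\le C$ and $|\sigma_j-\sigma_{j-1}|\le Ch_0$. In particular $\sum|\gamma_i|\le C$.
\item[(c)] $r_i\le2R$ for carried vortices, $r_i\ge R/2$ for the new one, and $r_i\ge\e^5$ for old ones.
\end{itemize}
We claim that a regular motion satisfies, during stage $j$,
\begin{equation}\label{red}
\begin{aligned}
z'&=\kappa P+\e w(z)+\e^2B_1+O(\eta),\\
P'&=\kappa\sigma_jP^\perp-\e\textstyle\sum_{n=1}^2P_n\nabla w_n(z)+\e^2B_2+O(\eta),\\
x_i'&=\e w(x_i)+\e^2(\sigma_j+P^\perp\cdot\nabla_y)\cK(x_i,z)+O(\eta),\qquad i\le j .
\end{aligned}
\end{equation}
Here $B_1,B_2$ are smooth functions of $(z,P,\sigma_j)$, independent of $\e$. The second equation holds after $P$ is modified by $O(\eta)$. We use the modified $P$ in estimates based on \eqref{red}; this affects only the terms $O(\eta)$.

To obtain the first and third equations, move the carried vortices to $z$, which costs $O(m(R))$ by \eqref{LL}. Then use \eqref{exp} and Taylor's formula in the separation $e^{-L}P^\perp$, which costs $O(e^{-L}/R)$. The leading term of $\dot z$ is $\e\kappa P(L-\log|P|)$.

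For the second equation consider the impulse $\mathcal I=\sum_a\Gamma_a(X_a-z)$, summed over the cluster. We have $\mathcal I=\e P^\perp+O(R)$, and the jumps of $\mathcal I$ add up to $O(R)$. The singular part of \eqref{exp} is antisymmetric, so between jumps
\[
\dot{\mathcal I}=\sum_{a,a'}\Gamma_a\Gamma_{a'}\cK_0(X_a,X_{a'})+\sum_a\Gamma_aw(X_a)-\e\sigma_j\dot z .
\]
The same two approximations give
\[
\dot{\mathcal I}=\e^2B+\e(P^\perp\cdot\nabla)w(z)-\e\sigma_j(\dot z-w(z))+O(\eta),
\]
with $B$ a smooth function of $(z,P,\sigma_j)$. Subtract the jumps from $\mathcal I$, rotate by a right angle and use $\dv w=0$. The claim follows.

We record some consequences. The new vortex has strength $O(\e h_0)$. So (c) and \eqref{DK} give $\e|\nabla w(z)|\le C\e\ell(\e^5)+C\e^2h_0L\le Ch_0$, and
\begin{equation}\label{crude}
\begin{gathered}
z'=\kappa P+O(\e),\qquad P'=\kappa\sigma_jP^\perp+O(h_0),\\
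(z-x_i)'=\kappa(1+\e^2\log r_i)P+O(\e),\qquad i\le j .
\end{gathered}
\end{equation}
The factor $1+\e^2\log r_i$ is at least $1/3$, and it is $1+o(1)$ for old vortices. Thus $(z-x_i)\cdot\hat P(s_j)$ increases during stage $j$ at a rate at least $c$. By \eqref{birth}, the new vortex satisfies $r_j\ge\frac34R+ch$, so the condition on it in (c) propagates by itself. For each free vortex we have $r_i\ge c|s-s^*|$ during the stage, for some $s^*$. Therefore, for $0<h\le h_0$ and $X>0$,
\begin{equation}\label{int}
\int_{s_j}^{s_j+h}\log\Big(1+\frac X{r_i}\Big)ds\le Cm(X),\quad
\int_{s_j}^{s_j+h}\ell(r_i)\,ds\le Cm(h),\quad
\int_{s_j}^{s_j+h}\frac{ds}{r_i}\le C\ell(\min r_i).
\end{equation}

\medskip\noindent\emph{Step 2: comparison of two motions.}
Take two regular motions with the same $\sigma_0,\dots,\sigma_{j-1}$, and mark the second by tildes. During stage $j$ set
\[
\beta=|\sigma_j-\tilde\sigma_j|,\quad X=\max\big(|z-\tilde z|,\max_{i\le j}|x_i-\tilde x_i|\big),\quad Y=|P-\tilde P|,\quad\bar r_i=\min(r_i,\tilde r_i),
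\]
and $\ell_i=\log(1+X/\bar r_i)$. The strengths of the two new vortices differ by $\e\beta$. By \eqref{LL}, \eqref{DK} and \eqref{red},
\begin{equation}\label{diff}
\begin{aligned}
|(z-\tilde z)'-\kappa(P-\tilde P)|&\le C\big(\e m(X)+\e^2(Y+\beta)+\eta\big),\\
|(P-\tilde P)'-\kappa(\sigma_j-\tilde\sigma_j)P^\perp|&\le C\big(Y+\e X+\e\textstyle\sum_{i\le j}|\gamma_i|\ell_i+\e^2\beta\,\ell(h)+\eta\big),\\
|(x_i-\tilde x_i)'|&\le C\big(\e m(X)+\e^2(\ell_i+Y\ell(\bar r_i)+\beta)+\eta\big).
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: the reference motion.}
In this motion all carried vortices sit at $z$, and $x_j$ jumps to $z-R\hat P$ at time $s_j$. Up to time $s_{j+1}$ the motion then depends only on $\sigma_0,\dots,\sigma_j$, so we may choose these numbers one after another. We proceed as long as
\begin{equation}\label{stop}
\tfrac12\min\cH\le D(s_j)\le2\max\cH .
\end{equation}
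Note that $D$ changes by $O(h_0)$ during a stage. The choice of $\sigma_j$ must steer the dipole along the loops and keep it away from the old vortices.

We begin with the steering. Let $Z(\xi)$ be a curve of unit speed which runs through loops one after another, each from $z^0$ to $z^0$. Write
\[
z=Z(\xi)+y\,\tau^\perp,\qquad\hat P=\cos\vartheta\;\tau+\sin\vartheta\;\tau^\perp ,
\]
where $\xi,y,\vartheta$ are continuous in time and vanish initially. The first loop is $\Lambda(0)$. When $\xi$ completes a loop at time $t$, the next loop is $\Lambda(t)$. Since all the loops contain $I$, the curve $Z$ is smooth, with bounds independent of $\e$. We require that
\begin{equation}\label{feedback}
0\le\sigma_j-\sigma^*(s_j)\le h_0,\qquad\text{where}\quad\sigma^*=|P|\Big(\frac{k\cos\vartheta}{1-ky}-y-\vartheta\Big).
\end{equation}
While $|y|+|\vartheta|$ is small, \eqref{crude} shows that $\sigma^*$ and its derivative are bounded. For small $\e$ these bounds do not depend on the constants in (b), since the error terms in \eqref{crude} tend to zero. So (b) holds with fixed constants. Moreover,
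\[
\xi'=\frac{\kappa|P|\cos\vartheta}{1-ky}+O(\e),\quad y'=\kappa|P|\sin\vartheta+O(\e),\quad\vartheta'=-\kappa|P|(y+\vartheta)+O(h_0).
\]
The function $W=y^2+y\vartheta+\vartheta^2$ then satisfies $W'\le-cW+Ch_0\sqrt W$. Hence $|y|+|\vartheta|\le Ch_0$, and
\begin{equation}\label{track}
z=Z(\xi)+O(h_0),\qquad\xi'=\kappa|P|+O(h_0),\qquad\sigma_jz'=2Dk\,\tau+O(h_0).
\end{equation}

We use the freedom left in \eqref{feedback} to avoid the old vortices. Suppose that at time $s_j$ all of them satisfy $r_i\ge\e^{3/2}$; this is true for $j=0$. Let $n\le N+N_0$ be their number. Take $n+1$ equally spaced candidates for $\sigma_j$ in the interval allowed by \eqref{feedback}. They are at least $c\e^{6/5}$ apart.

Follow each candidate until the first $h\in(0,h_0]$, if there is one, at which $r_i=\e^{13/10}h^2$ for some old vortex. In that case we say that $x_i$ \emph{blocks} the candidate. Up to this time
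\[
r_i\ge\max(\e^{3/2}-Ch,\ \e^{13/10}h^2)\ge2\e^5
\]
for all old vortices, so the motion is regular. Blocking can only occur for $h\ge c\e^{3/2}$.

We claim that no vortex blocks two candidates. Suppose that $x_i$ blocks $\sigma_j$ at $h$ and $\tilde\sigma_j$ at $\tilde h\ge h$. Let $\bar X=\e^{10}+\sup X$ and $\bar Y=\sup Y$, with suprema over $[s_j,s_j+h]$. The two motions agree at $s_j$. Integrating \eqref{diff} with the help of \eqref{int}, we get
\begin{align*}
\bar Y&\le C\big(\beta h+h\bar Y+\e|\log\e|\,\bar X\big),\\
\bar X&\le C\big(h\bar Y+\e|\log\e|\,\bar X+\e^2\beta h+\e^{10}\big).
\end{align*}
Since $h\ge c\e^{3/2}$ and $\beta\ge c\e^{6/5}$, the last two terms are $o(\beta h^2)$. Thus $\bar X\le C\beta h^2$ and $\bar Y\le C\beta h$. Inserting these bounds in \eqref{diff} gives, at time $s_j+h$,
\[
\tilde z-z=\tfrac12\kappa^2(\tilde\sigma_j-\sigma_j)h^2P(s_j)^\perp+o(\beta h^2),\qquad\tilde x_i-x_i=o(\beta h^2).
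\]
At that time also $|z-x_i|=\e^{13/10}h^2=o(\beta h^2)$. By \eqref{crude} we conclude that, at time $s_j+\tilde h$,
\[
\tilde z-\tilde x_i=\tfrac12\kappa^2(\tilde\sigma_j-\sigma_j)h^2P(s_j)^\perp+\kappa(\tilde h-h)P(s_j)+o(\beta h^2+\tilde h-h).
\]
The two main terms are orthogonal, so this vector has length at least $c(\beta h^2+\tilde h-h)$. But its length is $\e^{13/10}\tilde h^2=o(\beta h^2+\tilde h-h)$. This proves the claim.

Some candidate is therefore never blocked, and we take it as $\sigma_j$. At time $s_{j+1}$ the old vortices satisfy $r_i\ge\e^{13/10}h_0^2=\e^{3/2}$, and the new one satisfies $r_j\ge ch_0$. So the construction can be continued.

\medskip\noindent\emph{Step 4: the reference motion follows $U$.}
The field of the cluster is $u-w$. For any regular motion, \eqref{dual}, \eqref{LL} and \eqref{exp} give
\begin{equation}\label{cluster}
\|u-w\|=o(1),\qquad\|u-w\|_V^2=2D+o(1),\qquad|(u-w,\nabla^\perp\varphi)_V|\le C\e\|\varphi\|_{C^1}
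\end{equation}
for $\varphi\in H_0^2\cap C^1(\overline\Omega)$. The jumps change $\|u\|_V^2$ by $O(\eta)$ in total. So $D+\frac12\|w\|_V^2$ is constant up to $o(1)$. With $\cE=\frac12\|w-U\|_V^2$ we obtain
\begin{equation}\label{DH}
|D-\cH|\le C_*(\lambda+\cE^{1/2})+o(1).
\end{equation}

Let $\psi,\Psi$ be the stream functions of $w,U$, let $\mu,Q$ be their potential vorticities, and let $\zeta=\psi-\Psi$. By (c) and \eqref{red},
\begin{equation}\label{drift}
\sum_{i\le j}|\gamma_i|\,|\dot x_i-w(x_i)|\le Ch_0 .
\end{equation}
We have $\p_tQ+U\cdot\nabla Q=\curl F$ and $w\cdot\nabla\zeta=U\cdot\nabla\psi=U\cdot\nabla\zeta$. Hence, within a stage,
\begin{align*}
\dot\cE&=-\sum_{i\le j}\gamma_i\,\dot x_i\cdot\nabla\zeta(x_i)-(w,\p_tU)_V+(F,U)\\
&=-\langle\mu-Q,U\cdot\nabla\zeta\rangle-(F,w-U)+O(h_0).
\end{align*}
The first term in the last line is at most $C_*\cE$. This follows from Lemma \ref{comm} after mollifying $\mu$, since the corresponding stream functions converge in $C^1\cap H^2$. At time $t_j=\e s_j$ the quantity $\cE$ jumps by
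\[
-\gamma_j\,\zeta(z(s_j),t_j)+O(\gamma_j^2+|\gamma_j|R),
\]
and these error terms add up to $o(1)$.

To sum the jumps, let first $\varphi(x,t)$ be a $C^2$ function, and put $\sigma=\sigma_j$ during stage $j$. Summation by parts gives
\[
\sum_{t_j\le t}\gamma_j\,\varphi(z(s_j),t_j)=\int_0^t\sigma z'\cdot\nabla\varphi(z,t')\,dt'+O(\e).
\]
Each loop is traversed in a $t$-interval of length $O(\e)$, during which $|P|$ changes by $O(h_0)$. Using \eqref{track} and $\tau\cdot\nabla\varphi=\tau^\perp\cdot\nabla^\perp\varphi$, we obtain
\begin{equation}\label{source}
\sum_{t_j\le t}\gamma_j\,\varphi(z(s_j),t_j)=-\int_0^t2D\,f_{\Lambda(t')}(\nabla^\perp\varphi)\,dt'+o(1).
\end{equation}
This holds uniformly in $t$ and for $\varphi$ bounded in $C^2$.

The sum and the integral in \eqref{source} are bounded by $C\sup(|\varphi|+|\nabla\varphi|)$. By \eqref{LL}, \eqref{drift}, (b) and the concavity of $m$, the increments of $\zeta$ and $\nabla\zeta$ are bounded by $Cm(|x-x'|+|t-t'|+\e)$. So we may mollify $\zeta$ at a small fixed scale, apply \eqref{source}, and then let that scale tend to zero. This shows that \eqref{source} holds for $\varphi=\zeta$. Therefore
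\[
\cE(t)\le\lambda^2+C_*\int_0^t\cE\,dt'+\int_0^t\|2Df_{\Lambda(t')}-F\|_{V'}\,\|w-U\|_V\,dt'+o(1).
\]
By \eqref{Lam} and \eqref{DH}, the $V'$ norm here is at most $C_*(\lambda+\cE^{1/2})+o(1)$. Gronwall's lemma gives, for small $\e$,
\begin{equation}\label{close}
\|w-U\|_V+|D-\cH|\le C_*\lambda .
\end{equation}
For small $\lambda$ this implies \eqref{stop}. So the reference motion is defined and regular on all of $[0,T]$.

\medskip\noindent\emph{Step 5: removal of the jumps.}
We keep the numbers $\sigma_j$ chosen above. For a carried vortex write $x_j=z-a_j\hat P+b_j\hat P^\perp$, with the unmodified $P$. In a regular motion $\hat P'=O(\e L)$. Indeed, the singular terms of the dipole cancel in the relative velocity of its two ends, and \eqref{LL} applies to the weak vortices. Subtracting the velocities of $x_j$ and $z$ and using \eqref{exp}, we find
\[
a_j'=\kappa\e^2|P|\log(e^Lr_j)+O(\e^2),\qquad b_j'=O(\e^2),\qquad\text{when }2|P|e^{-L}\le r_j\le2R .
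\]
Hence, if $r_*=Ae^{-L}$ with a large constant $A$, then $a_j'\ge2|b_j'|+\e^2$ for $r_*\le r_j\le2R$. The sides of the trapezoid
\[
\mathcal T=\{(a,b):\ -r_*\le a\le R,\ \ 2|b|\le a+3r_*\}
\]
lie outside the open disc of radius $r_*$. So a carried vortex can leave $\mathcal T$ only through the side $a=R$, and it crosses that side transversally.

For $\theta\in[0,1]^N$ define a motion as follows. Initially $(a_j,b_j)=(\theta_jR,0)$ for $1\le j\le N$. There are two rules.
\begin{itemize}
\item[(i)] Suppose that $a_j$ reaches $R$ at a first time $S_j<s_j$. Then record $b_j^*=b_j(S_j)$ and move $x_j$ to $z$, where it stays. Set $g_j(\theta)=S_j-s_j$.
\item[(ii)] Otherwise set $b_j^*=b_j(s_j)$ and $g_j(\theta)=R-a_j(s_j)$.
\end{itemize}
In either case $x_j$ is then placed at $(a_j,b_j)=(R,b_j^*)$ at time $s_j$. The choice $\theta=0$ gives the reference motion. If $g_j(\theta)=0$, then $x_j$ does not jump at all.

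We check that every such motion is regular on $[0,T]$. Compare it with the reference motion as in Step 2, now with $\beta=0$, and put $\Theta=X+Y+\eta$. As long as $\Theta\le\e^6$, the motion is regular: the carried vortices stay in $\mathcal T$, and the reference motion satisfies (a) and the condition on old vortices with room to spare. Since $\ell_i\le X/\bar r_i$ and $\e^2\ell(\bar r_i)\le C$, \eqref{diff} gives
\[
\Theta'\le C\e\,m(\Theta)+M(s)\Theta,\qquad M=C+C\sum_{i\le j}\frac{\e|\gamma_i|+\e^2}{\bar r_i}.
\]
By \eqref{int}, the integral of $M$ over one stage is at most
\[
C+C(\e+\e^2N)\,\ell(\e^5)+C\e^2\ell(R/2)\le C .
\]
At each time $s_j$, $\Theta$ is at most doubled, by \eqref{birth}. Initially $\Theta\le C\eta$. Applying Gronwall's lemma to $\log(1/\Theta)$ on $0\le s\le T/\e$, we obtain
\[
\log(1/\Theta)\ge e^{-CT}L/4-CN\ge cL .
\]
Thus $\Theta\le e^{-cL}$ on $[0,T]$, uniformly in $\theta$, and the motion is regular throughout.

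The map $g=(g_1,\dots,g_N)$ is continuous. Indeed, there are finitely many jumps, and between them the solution of \eqref{PV} depends continuously on its data. By transversality, $\min(S_j,s_j)$ and $b_j^*$ vary continuously. Jumps of different vortices commute, so a change in their order creates no discontinuity. Finally, rules (i) and (ii) agree in the limiting case $S_j=s_j$.

If $\theta_j=0$, then $x_j$ coincides with $z$ until time $s_j$, so $g_j=R>0$. If $\theta_j=1$, then $g_j=-s_j<0$. The Poincar\'e--Miranda theorem \cite{Mi} states that a continuous map $[0,1]^N\to\mathbb R^N$ has a zero if, for each $j$, its $j$-th component has opposite signs on the faces $\theta_j=0$ and $\theta_j=1$. So $g(\theta)=0$ for some $\theta$, and the corresponding motion is a point vortex solution $u$.

By the bound on $\Theta$ and \eqref{LL}, its field $w$ differs from that of the reference motion by $o(1)$ uniformly. Now \eqref{cluster} and \eqref{close} give
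\[
\sup_{[0,T]}\|u-U\|\le C_*\lambda+o(1),\qquad\|u(0)-U(0)\|_V^2\le2\cH_0+\lambda^2+o(1).
\]
This completes the proof.
\end{proof}

\section{Convergence and non-convergence as $\alpha\to0$}

We fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Let $\bar\psi$ be the stream function of $\bar u$ which vanishes on $\p\Omega$. Then $\bar\psi\in C([0,T];H^4)\cap C^1([0,T];H^3)$.

\begin{Theorem}\label{conv}
There are $K,\alpha_0>0$, depending only on $\Omega$, $T$ and $u_0$, such that \eqref{est} holds for all $\alpha\le\alpha_0$, all $u_0^\alpha\in H^3\cap V$ and all $1\le p\le\infty$. For $p=\infty$ the exponent in \eqref{est} is $1/3$. If $\bar u=0$ on $\p\Omega\times[0,T]$, then
\[
\sup_{t\in[0,T]}E^\alpha(t)\le K\big(E^\alpha(0)+\alpha^2\big).
\]
\end{Theorem}

\begin{proof}
We drop the superscript $\alpha$ and write $u=\nabla^\perp\psi$ and $\omega=\Delta\psi$. Thus $\|\omega\|=\|\nabla u\|$. For $\varphi\in H^3\cap H_0^1$ we have
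\[
(q,\varphi)=-(u,\nabla^\perp\varphi)-B(\varphi),\qquad\text{where}\quad B(\varphi)=\alpha^2(\Delta\omega,\varphi).
\]
Let $0<h\le\alpha$ and $\chi_h=\chi(\rho/h)$. We integrate by parts away from the boundary, and use $\alpha^2\Delta\omega=\omega-q$ near it:
\[
B(\varphi)=\alpha^2\big(\omega,\Delta((1-\chi_h)\varphi)\big)+(\omega-q,\chi_h\varphi).
\]
We have $|\varphi|\le K\rho\|\varphi\|_3$ and $|\nabla\varphi|\le K\|\varphi\|_3$. Also $\|q\|_{L^p}$ is conserved. Hence
\[
|B(\varphi)|\le K\|\varphi\|_3\big(\alpha^2h^{-1/2}\|\omega\|+h^{3/2}\|\omega\|+h^{2-1/p}\|q_0\|_{L^p}\big).
\]
Since $h\le\alpha$, Young's inequality gives
\begin{equation}\label{B}
|B(\bar\psi)|+|B(\p_t\bar\psi)|\le\tfrac14\alpha^2\|\nabla u\|^2+KJ,\qquad J=\frac{\alpha^2}h+h^{2-1/p}\|q_0\|_{L^p}.
\end{equation}

Now consider
\[
\mathcal R=\tfrac12\|u\|_V^2+(q,\bar\psi)+\tfrac12\|\bar u\|^2=\tfrac12E-B(\bar\psi).
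\]
Both energies are conserved, $q$ is transported, and $u\cdot\nabla\bar\psi=-\bar u\cdot\nabla\psi$. Using \eqref{E} and Lemma \ref{comm}, we find
\begin{align*}
\dot{\mathcal R}&=(q,\p_t\bar\psi)-(q,\bar u\cdot\nabla\psi)\\
&\le(u,\bar u\cdot\nabla\bar u)-B(\p_t\bar\psi)-(u,u\cdot\nabla\bar u)+K\alpha^2\|\nabla u\|^2\\
&=-\big(u-\bar u,(u-\bar u)\cdot\nabla\bar u\big)-B(\p_t\bar\psi)+K\alpha^2\|\nabla u\|^2\le K(E+J).
\end{align*}
By \eqref{B} and Gronwall's lemma, $\sup E\le K(E(0)+J)$. The choice
\[
h=\min\big(\alpha,\ (\alpha^2/\|q_0\|_{L^p})^{p/(3p-1)}\big)
\]
gives \eqref{est}.

If $\bar u$ vanishes on the boundary, then $\bar\psi$ and $\p_t\bar\psi$ belong to $H_0^2$. For such $\varphi$ we have $B(\varphi)=\alpha^2(\omega,\Delta\varphi)$, so \eqref{B} holds with $J=\alpha^2$.
\end{proof}

Note that $\alpha^3\|q_0^\alpha\|\le K(\alpha^3\|\nabla u_0^\alpha\|+\alpha^5\|u_0^\alpha\|_3)$. So the case $p=2$ gives convergence under \eqref{H1} and $\|u_0^\alpha\|_3=o(\alpha^{-5})$. The case $p=1$ gives convergence under \eqref{H1} and $\|q_0^\alpha\|_{L^1}=o(\alpha^{-2})$.

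\begin{Theorem}\label{fail}
Suppose that $\bar u(x_0,t_0)\ne0$ for some $x_0\in\p\Omega$ and $t_0\in[0,T)$, and let $t_0<t_1\le T$. Then there are $c_0>0$ and data $u_0^\alpha\in C^\infty(\overline\Omega)\cap V$ satisfying \eqref{H1} such that, for all small $\alpha$,
\[
\|u^\alpha(t)\|^2\le\|\bar u(t)\|^2-c_0\qquad\text{for all }t\in[t_1,T].
\]
In particular, for these $t$, no subsequence of $u^\alpha(t)$ converges weakly in $L^2$ to $\bar u(t)$.
\end{Theorem}

\begin{proof}
Let $e_0=\bar u(x_0,t_0)$. We may decrease $t_1$. So we can choose a smooth function $0\le g\le1$, equal to $1$ near $x_0$, such that $\bar u\cdot e_0\ge|e_0|^2/2$ on $(\overline\Omega\cap\operatorname{supp}g)\times[t_0,t_1]$. For small $a,b,\delta_0>0$ put $\delta(t)=\delta_0+b(t-t_0)$ and
\[
f(x,t)=-\frac a{\delta(t)}\,\chi\Big(\frac{\rho(x)}{\delta(t)}\Big)\,g(x)\,e_0\qquad\text{for }t_0\le t\le t_1 .
\]
At other times set $f=0$. On $[t_0,t_1]$ we have, with $k_0>0$ and $K$ independent of $a,b,\delta_0$,
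\[
-(f,\bar u)\ge2k_0a,\qquad\|f\|\le Ka\,\delta^{-1/2},\qquad\int_\Omega\rho|f|\,dx\le Ka\,\delta .
\]

Let $\tilde u$, with pressure $\tilde p$, solve the Euler equations with force $f$ and with smooth data such that $\|\tilde u(0)-u_0\|\le\delta_0$. This solution exists globally, and it is smooth in space and piecewise smooth in time \cite{KL}. Since $\nabla\bar u$ is bounded, the energy estimate for $\tilde u-\bar u$ gives, on $[t_0,t_1]$,
\[
\|\tilde u-\bar u\|\le K\Big(\delta_0+\int_{t_0}^t\|f\|\,dt'\Big)\le K\Big(\delta_0+\frac ab\,\delta^{1/2}\Big).
\]
Therefore $-(f,\tilde u)\ge2k_0a-Ka(\delta_0^{1/2}+a/b)\ge k_0a$, provided that $a/b$ and $\delta_0$ are small. It follows that
\begin{equation}\label{gain}
\tilde\cH(t):=\delta_0+\tfrac12\|\tilde u(0)\|^2-\tfrac12\|\tilde u(t)\|^2\ge\delta_0+k_0a(t-t_0)\qquad\text{on }[t_0,t_1].
\end{equation}
The function $\tilde\cH$ is constant before $t_0$ and after $t_1$. We fix first $b$ and then $a$, both small and independent of $\delta_0$. Then
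\[
K_0\int_\Omega\rho|f|\,dx\le\tfrac12\tilde\cH\qquad\text{on }[0,T].
\]

We now enforce the no-slip condition. Let $\tilde\psi$ be the stream function of $\tilde u$ which vanishes on $\p\Omega$, and put
\[
U=\nabla^\perp\big((1-\chi(\rho/\delta_1))\,\tilde\psi\big).
\]
Then $U=\tilde u$ where $\rho\ge\delta_1$. Moreover $|U|+|\p_tU|+\delta_1|\nabla U|\le K'$, where $K'$ depends on $\delta_0$ but not on $\delta_1$ or $\alpha$. The field $U$ solves \eqref{Ea}, for a suitable pressure, with the force
\[
F=\p_tU+U\cdot\nabla U+\nabla\tilde p-\alpha^2\Big(\p_t\Delta U+U\cdot\nabla\Delta U+\sum_j\Delta U_j\nabla U_j\Big).
\]
Take $\cH_0=\delta_0$. Uniformly in time, we have
\[
\|U-\tilde u\|^2+\int_\Omega\rho|F-f|\,dx+|\cH-\tilde\cH|\le K'\delta_1+K''\alpha^2 ,
\]
where $K''$ depends on $\delta_0$ and $\delta_1$. Since $\tilde\cH\ge\delta_0$, condition \eqref{budget} holds if we choose first $\delta_1$ and then $\alpha$ small enough.

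Apply Theorem \ref{flex} with $\lambda=\delta_0$. For every $\alpha\le\alpha_1(\delta_0)$ we obtain a solution $u^\alpha$ with smooth data such that
\[
E^\alpha(0)\le K\delta_0,\qquad\sup_{[0,T]}\|u^\alpha-\tilde u\|\le2\delta_0 .
\]
By \eqref{gain} and $\|\bar u(t)\|=\|u_0\|$, we have, for $t\ge t_1$,
\[
\|u^\alpha(t)\|^2\le\|\bar u(t)\|^2-2k_0a(t_1-t_0)+K\delta_0 .
\]
Finally, let $\delta_0$ tend to zero slowly enough as $\alpha\to0$, and take $c_0=k_0a(t_1-t_0)$.
\end{proof}

Theorems \ref{conv} and \ref{fail}, with the continuity of $\bar u$, give the main result.

\begin{Corollary}\label{dich}
The following are equivalent.
\begin{itemize}
\item[(i)] Every family $u_0^\alpha\in H^3\cap V$ with $E^\alpha(0)\to0$ satisfies $\sup_{[0,T]}E^\alpha\to0$.
\item[(ii)] $\bar u=0$ on $\p\Omega\times[0,T]$.
\end{itemize}
\end{Corollary}

\section{Comments and conclusions}

We first show that the rate in Theorem \ref{conv} cannot be improved in the presence of slip.

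\begin{Proposition}
There are data in $H^3\cap V$ such that $E^\alpha(0)\le K\alpha$ and $\|q_0^\alpha\|_{L^1}\le K$. For all such data, all small $\alpha$ and all $t\in[0,T]$,
\[
K^{-1}\alpha^{1/2}\,\|\bar u(t)\|_{L^2(\p\Omega)}^2\le\|u^\alpha(t)-\bar u(t)\|\le K\alpha^{1/2}.
\]
\end{Proposition}

\begin{proof}
Let $u_0^\alpha\in V$ have potential vorticity $\curl u_0$. It lies in $H^3$ by elliptic regularity. By \eqref{dual} it minimizes $\|u-u_0\|^2+\alpha^2\|\nabla u\|^2$ over $u\in V$. Comparison with $\nabla^\perp((1-\chi(\rho/\alpha))\bar\psi(0))$ gives $E^\alpha(0)\le K\alpha$.

For any data as in the statement, \eqref{est} with $p=1$ gives $E^\alpha\le K\alpha$. This proves the upper bound, and it also gives $\|u^\alpha-\bar u\|_1\le K\alpha^{-1/2}$. The lower bound follows from the trace inequality $\|W\|_{L^2(\p\Omega)}^2\le K\|W\|\,\|W\|_1$ with $W=u^\alpha-\bar u$.
\end{proof}

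Theorem \ref{flex} also shows that the gradient term in \eqref{H1} is needed even when there is no slip. Take $u_0=0$, $\cH_0=1$ and $U=t\phi$, where $\phi\ne0$ is a small, smooth, compactly supported, divergence-free field. Then \eqref{budget} holds for all $\alpha\le1$. We obtain data which tend to zero in $L^2$ and have bounded energy, while the solutions converge to $U\ne0$.

One quantitative question remains open. Convergence holds under \eqref{H1} when $\|q_0^\alpha\|_{L^1}=o(\alpha^{-2})$, whereas the data in Theorem \ref{fail} have far larger potential vorticity, which we have not estimated in terms of $\alpha$. We do not know whether $\alpha^{-2}$ is the exact threshold. Our construction relies on the transport of $q^\alpha$, and it gives no information on the vanishing viscosity limit for the Navier--Stokes equations.

\end{document}
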